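\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[unicode,colorlinks,linkcolor=blue,citecolor=green]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Two-Dimensional Geodesic Flows\\ with a Polynomial First Integral:\\ Local Description at an Arbitrary Point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe real-analytic two-dimensional Riemannian metrics with a polynomial first integral of any degree $N$ near an arbitrary point, including the singular points where the integral vanishes and the hydrodynamic approach does not apply. The Taylor series of the integral begins with a term $L^kP$, where $L$ is the angular momentum and $P$ is a form of degree $N-k$ in the momenta. If $P$ has a real zero, the germs correspond bijectively to $N-k$ arbitrary functions of one variable and finitely many constants. If $P$ is definite, all germs come from a nonlinear Riemann--Hilbert problem. Unless $P$ is proportional to a power of the energy, every formal solution is approximated to any order by analytic ones.
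\end{abstract}
\bigskip

\textit{keywords}: geodesic flows, polynomial integrals, singular points, Goursat problem, Riemann--Hilbert problem.

\tableofcontents

\section{Introduction}

Surfaces whose geodesic flow has a first integral polynomial in momenta have been studied since the nineteenth century; see \cite{BMF} for a survey. For integrals of degree one and two the local answer is classical. For any degree $N$, metrics with an irreducible integral exist locally by a theorem of Kozlov and Ten (\cite{Ten}, see also \cite[Theorem 1]{Agapov}). A more detailed study of these metrics became possible with the theory of hydrodynamic type systems.

Bialy and Mironov \cite{BM} brought the metric and the integral to the form
\begin{equation}
ds^2=g^2dt^2+dx^2,\qquad F=\sum_{j=0}^N\frac{(-1)^ja^j}{g^{N-j}}\,p_1^{N-j}p_2^j,\qquad a^N=1,\quad a^{N-1}=g,
\label{BM}
\end{equation}
and showed that $a^0,\dots,a^{N-1}$ satisfy a semi-Hamiltonian system. Near generic points such systems are integrated by the Generalized Hodograph Method \cite{Tsarev}. Pavlov and Tsarev \cite{PT} found $N$ infinite series of commuting flows and obtained from them multiparametric families of particular solutions, without settling completeness. Related systems were derived in \cite{MP}, and examples of degrees $3$, $4$, $5$ were constructed in \cite{AM,Agapov}.

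The normalization in (\ref{BM}) forces $F$ to be non-constant on the unit circle of each cotangent plane. So no solution of the hydrodynamic system contains a \emph{singular point}, where $F$ is constant on this circle. Umbilics of an ellipsoid and poles of a surface of revolution are such points. For $N=2$ they were described by Kolokoltsov \cite{Kol} and by Bolsinov, Matveev and Fomenko \cite{BMF}; the pseudo-Riemannian case was completed recently by Akpan and Bolsinov \cite{AB}. These works use separation of variables. We know of no corresponding result for $N\geq3$.

Here we give a local description at every point and for every $N$, in the real-analytic Riemannian setting. After subtracting a multiple of a power of the energy, the integral begins with a term $L^kP$, $0\le k\le N$, and the singular points are those with $k\ge1$. If $P$ has a real zero, we find all germs, each exactly once, in terms of $N-k$ arbitrary functions of one variable and finitely many constants (Theorem~\ref{th:goursat}). For $k=0$ this is a statement of the familiar Cauchy--Kovalevskaya type; the new case is $k\geq1$. If $P$ is definite, we construct all germs from a Riemann--Hilbert problem (Theorem~\ref{th:centre}).

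Several tools are borrowed. That the equation for $F$ has a single compatibility condition is known, see \cite{Kru}. Our majorants are the classical ones for Goursat problems. The passage from a nonlinear Riemann--Hilbert problem to a differential equation follows the idea of Takasaki and Takebe \cite{TT} for the dispersionless Toda hierarchy. Holomorphic discs attached to a space of geodesics come from LeBrun and Mason \cite{LM}, and integrals holomorphic along the fibres are central to \cite{BP}.

The text is arranged as follows. Section~\ref{sec:types} sorts points according to the leading term of $F$. In Section~\ref{sec:formal} we reduce the problem to a scalar recurrence and solve it formally. Section~\ref{sec:goursat} proves convergence when $P$ has a real zero, and Section~\ref{sec:centre} treats definite $P$. In Section~\ref{sec:approx} we approximate formal solutions by analytic ones. Section~\ref{sec:irred} shows that singular points of every order $k<N$ occur on metrics without integrals of lower degree. The Conclusion lists what remains open.

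\section{Leading Term of the Integral and Types of Points}
\label{sec:types}

All objects are real-analytic germs at a point $O$, unless they are called formal. The integral $F$ is homogeneous of degree $N$ in the momenta and is \emph{nontrivial}, i.e.\ not a constant multiple of $H^{N/2}$. An orthonormal frame at $O$ determines unique semi-geodesic (Fermi) coordinates with
\[
ds^2=g^2dx^2+dy^2,\qquad g=1+O(y^2).
\]
The Gaussian curvature is $K=-g_{yy}/g$. Denote the momenta by $p,q$ and put $g^{-2}=1+h$. Then
\[
H=\tfrac12(p^2+q^2)+V,\qquad V=\tfrac12hp^2,\qquad F=\sum_{j=0}^Nf_j(x,y)p^{N-j}q^j .
\]
With the bracket $\{U,F\}=U_pF_x+U_qF_y-U_xF_p-U_yF_q$, the equation $\{H,F\}=0$ reads
\begin{equation}
XF+\{V,F\}=0,\qquad X=p\partial_x+q\partial_y .
\label{main}
\end{equation}

A polynomial has \emph{bidegree} $(d,n)$ if it is homogeneous of degree $d$ in $x,y$ and of degree $n$ in $p,q$. We put
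\[
L=xq-yp,\qquad \D\Big(\sum u_{jl}(x,y)p^jq^l\Big)=\sum\partial_y^j(-\partial_x)^lu_{jl}.
\]

\begin{lemma}\label{lem:flat}
Consider $X$ as a map from bidegree $(d,N)$ to bidegree $(d-1,N+1)$.

(a) Its kernel consists of the products $L^dP(p,q)$ with $\deg P=N-d$. It is zero for $d>N$.

(b) For $d\le N+1$ the map is onto.

(c) For $d\ge N+1$ its image is the kernel of $\D$. Every derivative of order $N+1$ of a coefficient of $F$ is a signed sum of at most $N+1$ derivatives of order $N$ of coefficients of $XF$.
\end{lemma}

\textbf{Proof}: If $XF=0$, then $F=F(x-yp/q,0,p,q)=c(p,q)(L/q)^d$. This is a polynomial only if $q^d$ divides $c$, which gives (a). The dimensions of the source and the target differ by $N+1-d$, so (b) follows. Next, $\D X=0$, and $\D$ maps the target onto the forms of degree $d-N-2$ in $x,y$, a space of dimension $d-N-1$. Comparing dimensions, we get the first claim of (c).

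The coefficients of $XF$ are $e_j=\partial_xf_j+\partial_yf_{j-1}$, where $f_{-1}=f_{N+1}=0$. Hence
\[
\partial_x^{j+1}f_j=\sum_{l\le j}(-\partial_y)^{j-l}\partial_x^le_l,\qquad
\partial_y^{N+1-j}f_j=\sum_{l>j}(-\partial_x)^{l-j-1}\partial_y^{N+1-l}e_l .
\]
Any derivative of order $N+1$ contains $\partial_x^{j+1}$ or $\partial_y^{N+1-j}$. The Lemma is proved.

\medskip

Subtracting a multiple of $H^{N/2}$ if $N$ is even, we may assume that $F$ vanishes on some unit covector at $O$. Expand $F=F_k+F_{k+1}+\dots$, with $F_k\ne0$, and $h=h_2+h_3+\dots$ in terms homogeneous in $x,y$. By (\ref{main}) we have $XF_k=0$. Therefore $k\le N$ and
\[
F_k=L^kP(p,q),\qquad \deg P=r:=N-k .
\]
The point $O$ is singular exactly when $k\geq1$. There are two types of points.

\begin{enumerate}
\item The form $P$ has a real zero. This is always so if $k=0$ or if $r$ is odd.
\item The form $P$ is definite. Then $k\ge1$ and $r$ is even, and we call $O$ a \emph{centre}.
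\end{enumerate}

We call $P$ \emph{round} if it is a constant multiple of $(p^2+q^2)^{r/2}$; this includes $r=0$. A real form that is not round has a complex zero which is non-isotropic, i.e.\ has $p^2+q^2\ne0$.

\section{Recurrence for the Curvature and Formal Solutions}
\label{sec:formal}

Put $V_m=\frac12h_mp^2$ and $h_1=0$. Equation (\ref{main}) splits into
\begin{equation}
XF_{k+m}+\{V_m,F_k\}=R_m,\qquad R_m=-\sum_{l=2}^{m-1}\{V_l,F_{k+m-l}\},\qquad m\ge1.
\label{step}
\end{equation}
Since $y^2$ divides $h_m$, this term is determined by the form
\[
\kappa=\D V_m=\tfrac12\partial_y^2h_m,\qquad \deg\kappa=n:=m-2,
\]
which is its linear contribution to the curvature. For a form $Q(p,q)$ we write
\[
\widehat Q=Q(\partial_y,-\partial_x),\qquad Q'=qQ_p-pQ_q ,
\]
and we put $J=y\partial_x-x\partial_y$.

\begin{lemma}\label{lem:T}
We have
\[
\D\{V_m,L^kP\}=(-1)^{k-1}\frac{(m+k)!}{(m+1)!}\,T_m\kappa,\qquad T_m=k\widehat PJ-(m+1)\widehat{P'} .
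\]
\end{lemma}

\textbf{Proof}: The definition of $\D$ gives
\[
\D(QU)=\widehat Q\,\D U,\qquad \D(xU)=x\D U-\D U_q,\qquad \D(yU)=y\D U+\D U_p .
\]
If $U$ has bidegree $(d,e)$, then $\D U$ has degree $d-e$, and Euler's formula yields
\begin{equation}
\D(LU)=-(2+x\partial_x+y\partial_y)\D U-\D(pU_p+qU_q)=-(d+2)\D U .
\label{DL}
\end{equation}
Write $V$ for $V_m$. The same three rules give
\begin{align*}
\D\{V,L\}&=\D(qV_p-pV_q+yV_x-xV_y)=J\kappa,\\
\D\{V,P\}&=-\D(P_pV_x+P_qV_y)=\widehat{P'}\kappa .
\end{align*}
Now $\{V,L^kP\}=kL^{k-1}P\{V,L\}+L^k\{V,P\}$, where $\{V,L\}$ and $\{V,P\}$ have degrees $m$ and $m-1$ in $x,y$. Repeated use of (\ref{DL}) proves the Lemma.

\medskip

By Lemma~\ref{lem:flat}, for $m\le r+1$ equation (\ref{step}) is solvable for any $h_m$. Its solution $F_d$, $d=k+m$, is defined up to a term $L^dQ$, which equals $x^dq^dQ$ on the line $y=0$. So $F_d$ is fixed by the numbers $\partial_x^df_j(O)$, $d\le j\le N$, and these can be chosen freely. For $m\ge r+2$ equation (\ref{step}) is solvable if and only if
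\begin{equation}
T_m\kappa=(-1)^{k-1}\frac{(m+1)!}{(m+k)!}\,\D R_m ,
\label{scalar}
\end{equation}
and then $F_{k+m}$ is unique.

For a form $u(x,y)$ of degree $n$ put $[u]_a=\partial_x^a\partial_y^{n-a}u$. Then $[J\kappa]_a=(n-a)[\kappa]_{a+1}-a[\kappa]_{a-1}$. If $P=\sum_jc_jp^{r-j}q^j$, we obtain for $0\le a\le n-r$
\begin{equation}
\begin{split}
[T_m\kappa]_a=\sum_{j=0}^r(-1)^jc_j\Big\{&\big(k(n-a-j)+(m+1)(r-j)\big)[\kappa]_{a+j+1}\\
&-\big(k(a+j)+(m+1)j\big)[\kappa]_{a+j-1}\Big\}.
\end{split}
\label{coef}
\end{equation}

Suppose that $q$ divides $P$ with multiplicity exactly $\mu\ge1$. The lowest index occurring in (\ref{coef}) is then $a+\mu-1$, and its coefficient has absolute value at least $(m+1)|c_\mu|$. Hence (\ref{scalar}) is triangular. It determines the numbers $[\kappa]_l$ with $\mu-1\le l\le n-r+\mu-1$, in decreasing order of $l$, and leaves the other $r$ numbers free. In particular, $T_m$ is onto.

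The definition of $T_m$ is invariant under simultaneous complex rotations of $(x,y)$ and $(p,q)$. Such a rotation moves any non-isotropic zero of $P$ to $q=0$. So the real operator $T_m$ is onto whenever $P$ is not round. We have obtained:

\begin{theorem}\label{th:formal}
Let $P$ be not round. Then equations (\ref{step}) can be solved successively for all $m$, whatever choices were made at the earlier steps. The terms $h_2,\dots,h_{r+1}$ and the $r(r+1)/2$ constants
\begin{equation}
\partial_x^df_j(O),\qquad k<d\le j\le N,
\label{const}
\end{equation}
are arbitrary. For each $m\ge r+2$ the admissible terms $h_m$ form an affine space of dimension $r=N-k$, and each of them determines $F_{k+m}$.
\end{theorem}

\section{Points with a Real Zero. The Goursat Problem}
\label{sec:goursat}

Let $P$ have a real zero. Rotating the frame, we assume that $q$ divides $P$ with multiplicity exactly $\mu\ge1$. Put $\nu=r-\mu+1\ge1$.

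\begin{theorem}\label{th:goursat}
For any real-analytic germ $K^0(x,y)$ and any values of the constants (\ref{const}) there is exactly one real-analytic metric with an integral $F=L^kP+\dots$ that has these constants and whose curvature satisfies
\begin{equation}
K\equiv K^0\pmod{x^{\mu-1}y^{\nu}} .
\label{data}
\end{equation}
Thus the germs with this leading term are parameterized bijectively by the constants (\ref{const}) and the $N-k$ functions
\[
\partial_y^bK(x,0),\quad 0\le b\le\nu-1,\qquad\qquad \partial_x^aK(0,y),\quad 0\le a\le\mu-2,
\]
which are arbitrary up to agreement of their mixed derivatives at $O$.
\end{theorem}

\textbf{Proof}: We proceed in three steps.

1. \emph{The formal solution.} Let $g^0=1+O(y^2)$ solve $g^0_{yy}=-K^0g^0$, and put $h^0=(g^0)^{-2}-1$. The difference $\delta=g-g^0$ satisfies $\delta_{yy}+K\delta=-(K-K^0)g^0$ with zero initial data at $y=0$. So (\ref{data}) holds if and only if $x^{\mu-1}y^{\nu+2}$ divides $\delta$, or equivalently $h-h^0$. This means that $h_m=h^0_m$ for $m\le r+1$, and that for $m\ge r+2$ the free coefficients of $\kappa$ equal those of $\kappa^0=\frac12\partial_y^2h^0_m$. By Section~\ref{sec:formal} there is exactly one such formal solution.

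2. \emph{An estimate for $T_m$.} Fix $0<\varepsilon\le1$ with $4N\varepsilon\sum_j|c_j|\le|c_\mu|$. For a form $u$ of degree $n$ put
\[
\|u\|=\frac1{n!}\max_a\varepsilon^{n-a}\big|[u]_a\big| .
\]
This is the least constant $c$ such that $c(x+y/\varepsilon)^n$ majorizes $u$. Hence
\begin{equation}
\|uv\|\le\|u\|\,\|v\|,\qquad \|u_x\|\le n\|u\|,\qquad \|u_y\|\le n\varepsilon^{-1}\|u\| .
\label{norm}
\end{equation}
For polynomials in $p,q$ we take the maximum over the coefficients. Below $m\ge r+2$, and $C$ denotes constants independent of $m$.

Let the maximum in $\|\kappa\|$ be attained at the index $l$. If $[\kappa]_l$ is a free coefficient, then $\|\kappa\|\le\|\kappa^0\|$. Otherwise $l=a+\mu-1$ with $0\le a\le n-r$, and we multiply (\ref{coef}) by $\varepsilon^{n-l}$. All other terms there have indices greater than $l$, and each factor in parentheses is at most $N(m+1)$. By the choice of $\varepsilon$,
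\[
(m+1)|c_\mu|\,n!\,\|\kappa\|\le\tfrac12(m+1)|c_\mu|\,n!\,\|\kappa\|+(n-r)!\,\|T_m\kappa\| .
\]
In both cases $\|\kappa\|\le\|\kappa^0\|+Cm^{-r-1}\|T_m\kappa\|$.

3. \emph{Convergence.} In (\ref{scalar}) the operator $\D$ has order $N+1$, so $\|T_m\kappa\|\le Cm^{r+2}\|R_m\|$. Also $\|h_m\|=2\varepsilon^2\|\kappa\|/(m(m-1))$. Therefore
\[
\|h_m\|\le\|h^0_m\|+Cm^{-1}\|R_m\| .
\]
Lemma~\ref{lem:flat}(c), together with (\ref{step}) and (\ref{norm}), gives
\[
\|F_{k+m}\|\le Cm^{-1}\|XF_{k+m}\|\le Cm^{-1}\|R_m\|+C\|h_m\| .
\]
Finally, $\|R_m\|\le Cm\sum_{l=2}^{m-1}\|h_l\|\,\|F_{k+m-l}\|$. So the numbers $U_m=\|h_m\|+\|F_{k+m}\|$ satisfy, with some $C\geq1$,
\[
U_m\le C\Big(\delta_m+\sum_{l=1}^{m-1}U_lU_{m-l}\Big),\qquad m\ge1,
\]
where $\delta_m=\|h^0_m\|$ for $m\ge r+2$ and $\delta_m=U_m$ for smaller $m$. The series $\delta(t)=\sum\delta_mt^m$ converges near $0$ because $h^0$ is analytic. By induction, $\sum U_mt^m$ is majorized by the analytic solution $U(t)$ of $U=C(\delta(t)+U^2)$ with $U(0)=0$. Thus $h$ and $F$ converge. The Theorem is proved.

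\medskip

\textbf{Remark}: If the zero is simple, the data are just $K,K_y,\dots,\partial_y^{N-k-1}K$ along the geodesic $y=0$. Each order of vanishing of $F$ removes exactly one arbitrary function.

\subsection{Comparison with the Quadratic Case ($N=2$)}

For $k=0$ Theorem~\ref{th:goursat} gives two functions, as in a Liouville metric. For $k=1$ it gives one function, as in the normal form at an umbilic \cite{Kol,BMF}. In the latter case $P=q$, and (\ref{coef}) with $m=4$ becomes
\[
[T_4\kappa]_0=6[\kappa]_0-[\kappa]_2,\qquad [T_4\kappa]_1=7[\kappa]_1 .
\]
The kernel is spanned by $6x^2+y^2$. This agrees with the metric
\[
\big(1+c(16x^4+12x^2y^2+y^4)\big)(dx^2+dy^2),
\]
which is separable in parabolic coordinates and has $K=-18c(6x^2+y^2)+\dots$

\section{Centres and a Nonlinear Riemann--Hilbert Problem}
\label{sec:centre}

Now let $k\ge1$ and let $P$ be definite. Changing the sign of $F$, we assume $P>0$. Put $z=e^{i\theta}$ and regard $P(\cos\theta,\sin\theta)$ as a Laurent polynomial in $z$; it is even. In this section $x,y$ are isothermal coordinates.

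Introduce a further complex variable $w$ and put $s=zw$. Let $\A$ be the ring of functions of $(w,z)$ that are holomorphic near the disc $\{w=0,\ 1\le|z|\le\infty\}$ and even in $z$. Our data are three functions:
\begin{equation}
\begin{gathered}
\Phi\in z^N\A,\quad \Phi=s^kP+O(w^{k+1});\qquad B\in\A,\quad B=1+O(w);\\
\chi(\tau)\ \text{real-analytic, real and even},\quad \chi(0)=0 .
\end{gathered}
\label{cdata}
\end{equation}

Near the circle $\{w=0,\ |z|=1\}$ the function $\tau=\Phi^{1/k}=sP^{1/k}+O(s^2)$ is holomorphic, and $(\tau,\theta)$ are coordinates. Write
\[
\omega=B\,ds\wedge d\theta=iB\,dz\wedge dw=\varrho(\tau,\theta)\,d\tau\wedge d\theta,\qquad
\Pi(\tau)=\frac1{2\pi}\int_0^{2\pi}\varrho\,d\theta .
\]
We call $\Pi$ the \emph{period}. Define $\psi(\tau,\theta)$ by requiring that $\psi_\theta=\varrho/\Pi$ and that $\psi-\theta$ have zero mean. Then
\[
\omega=\Pi(\tau)\,d\tau\wedge d\psi .
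\]
The substitution $z\to-z$ changes the signs of $\tau$ and $\omega$. So $\Pi$ is even, and $\psi$ is shifted by $\pi$. Since $\varrho(0,\theta)=P^{-1/k}$, the function $\psi(0,\theta)$ is real and has positive derivative. We impose one condition on the data:
\begin{equation}
\Pi(\tau)\ \text{is real for real }\tau .
\label{real}
\end{equation}

\subsection{Construction of the Metric}

For small real $x,y$ put $w_0=(x-iy)/(2i)$. We look for functions holomorphic in $|z|>1$,
\[
W=w_0+\sum_{l\ge1}w_lz^{-2l},\qquad Z=ze^{b},\qquad b=b_0+\sum_{l\ge1}b_lz^{-2l},\qquad b_0\in\mathbb R,
\]
such that on the circle $|z|=1$
\begin{equation}
\Im\tau(W,Z)=0,\qquad \Im\psi(W,Z)+\chi\big(\Re\tau(W,Z)\big)=0 .
\label{RH}
\end{equation}

1. \emph{Solvability.} We work in the Banach algebra of series $\sum u_lz^l$ with $\sum(1+|l|)|u_l|<\infty$. The left-hand sides of (\ref{RH}) are real-analytic maps into the real odd and the real even elements of this algebra, respectively. They vanish at $W=b=0$. Their derivative there with respect to $(W-w_0,b)$ is
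\[
(\delta W,\delta b)\longmapsto\big(P^{1/k}\Im(z\,\delta W),\ \ -\psi_\theta(0,\theta)\Re\delta b+\text{terms linear in }\delta W\big).
\]
A real odd function is $\Im\sum_{l\ge1}w_lz^{1-2l}$ in exactly one way, and a real even function is $\Re b$ in exactly one way. So the derivative is invertible. By the implicit function theorem, (\ref{RH}) has a unique small solution, and it is real-analytic in $x,y$. To first order $\Im(zW)=0$, whence
\begin{equation}
zW=w_0z+\bar w_0z^{-1}+\dots=x\sin\theta-y\cos\theta+\dots=L+\dots
\label{first}
\end{equation}

2. \emph{The metric.} Consider the map $\Psi(x,y,\theta)=(W,Z)$. The form $\Psi^*\omega$ is real, by (\ref{real}), (\ref{RH}) and the identity $\omega=\Pi\,d\tau\wedge d(\psi+i\chi(\tau))$. If $B=\sum_l B_l(w)z^{-2l}$, then $\omega=d\beta$ with
\[
\beta=i\sum_{l\ge0}\frac{B_l(w)z^{1-2l}}{1-2l}\,dw .
\]
The $d\theta$-component of $\Psi^*\beta$ contains only odd powers $z^l$ with $l\le-1$. Hence it equals $S_\theta$ for a series $S$ of the same kind. The form
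\[
\alpha=\Psi^*\beta-dS=\alpha_1dx+\alpha_2dy
\]
has no $d\theta$-component, and $\alpha_1,\alpha_2$ contain only odd powers $z^l$ with $l\le1$. Since $d\alpha=\Psi^*\omega$ is real, so are $\partial_\theta\alpha_1$ and $\partial_\theta\alpha_2$. Thus $\alpha$ is real and contains only $z^{\pm1}$. Reading off the coefficient of $z$, we get
\[
\alpha=\Re\big(z\,e^{b_0}B_0(w_0)(dx-i\,dy)\big).
\]
This is the Liouville form on the unit cotangent bundle of the metric
\begin{equation}
e^{2b_0(x,y)}|B_0(w_0)|^2(dx^2+dy^2).
\label{metric}
\end{equation}

3. \emph{The integral.} Geodesics are tangent to the kernel of $d\alpha=\Psi^*(\Pi\,d\tau\wedge d\psi)$, so $\tau\circ\Psi$ is constant along them. Hence
\begin{equation}
F=\Phi(W,Z)=(\tau\circ\Psi)^k
\label{integral}
\end{equation}
is a real first integral on the unit bundle. It contains only powers $z^l$ with $l\le N$ and $l\equiv N\pmod 2$. Being real, it also contains none with $l<-N$. So it is the restriction of a homogeneous polynomial of degree $N$ in the momenta. By (\ref{first}) its leading term is $L^kP$.

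\subsection{Completeness of the Construction}
\label{sec:complete}

Take any analytic metric with an integral $F=L^kP+\dots$ Write the metric as $e^{2\sigma}d\zeta\,d\eta$ with $\zeta=x+iy$, $\eta=x-iy$. After a holomorphic change of $\zeta$ we have $\sigma(\zeta,0)=\sigma(0,\eta)=0$. Now treat $\zeta,\eta,z$ as independent complex variables. The Liouville form is $\alpha=\frac12e^\sigma(z\,d\eta+z^{-1}d\zeta)$, and the kernel of $d\alpha$ gives the geodesic equations
\[
\frac{d\eta}{d\zeta}=z^{-2},\qquad \frac{d\ln z}{d\zeta}=-\sigma_\zeta+z^{-2}\sigma_\eta .
\]

Follow the geodesic through $(\zeta,\eta,z)$ to the slice $\zeta=0$. Denote the endpoint by $(0,2iW,Z)$ and put $\Psi=(W,Z)$. The equations are holomorphic in $z^{-2}$ up to $z=\infty$. So $W$ and $b=\ln(Z/z)$ are power series in $z^{-2}$, convergent near $|z|\ge1$. Setting $z=\infty$ gives $w_0=\eta/(2i)$ and $b_0=\sigma$, and $\sigma$ is real at real points.

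On the slice, with $\eta=2iw$, we have $d\alpha=i\,dz\wedge dw$ and $L=s$. Take $B=1$ and let $\Phi$ be the restriction of $F$ to the slice. These functions have the form (\ref{cdata}). Since $d\alpha$ and $F$ are invariant along geodesics, $d\alpha=\Psi^*\omega$ and $F=\Phi\circ\Psi$.

It remains to verify (\ref{real}) and (\ref{RH}). The real surface
\[
\Sigma=\{(x,y,\theta)=(t\sin\theta,\,-t\cos\theta,\,\theta):\ t\text{ small}\}
\]
meets every real geodesic that passes near $O$. On $\Sigma$ we have $\tau\circ\Psi=t(P^{1/k}+O(t))$. The $k$-th power of this function is real, so the function itself is real, and it can replace $t$ as a coordinate. The form
\begin{equation}
d\alpha|_\Sigma=\Pi(\tau)\,\partial_\theta(\psi\circ\Psi)\,d\tau\wedge d\theta
\label{onSigma}
\end{equation}
is real. Integration over $\theta$ gives (\ref{real}). Then (\ref{onSigma}) shows that $\Im\psi\circ\Psi$ depends only on $\tau$, and we denote it by $-\chi(\tau)$. The symmetry $z\to-z$ makes $\chi$ even, and $\chi(0)=0$.

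Thus (\ref{RH}) holds on $\Sigma$. It then holds at all real points near $O$, because $\Psi$ is constant along geodesics. By uniqueness $\Psi$ is the solution found above, and (\ref{metric}), (\ref{integral}) return the given metric and integral. We have obtained:

\begin{theorem}\label{th:centre}
For any data (\ref{cdata}) satisfying (\ref{real}), formulas (\ref{metric}) and (\ref{integral}) define a real-analytic metric with an integral of degree $N$ whose leading term is $L^kP$. Every real-analytic germ with a centre, round or not, is obtained in this way, up to isometry and the sign of $F$.
\end{theorem}

\textbf{Remark}: If $k=N$, then $\Phi/s^N$ is invertible in $\A$, so $\tau\in z\A$. Step 3 then applies to $\tau$ itself and shows that $\tau\circ\Psi$ is a linear integral. Hence an integral of degree $N$ with a zero of order $N$ is, up to sign, the $N$-th power of a linear one.

\section{Reality of the Period. Approximation of Formal Solutions}
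\label{sec:approx}

At a centre that is not round, condition (\ref{real}) can always be met by a choice of $B$. Fix $\Phi$. The period is linear in $B$: if $w=w(\tau,z)$ inverts $\tau=\tau(w,z)$, then $\Pi=\Pi[B]$, where
\[
\Pi[v](\tau)=\frac1{2\pi i}\oint_{|z|=1}v\,w_\tau\,dz .
\]

\begin{lemma}\label{lem:period}
Let $P$ be positive and not round. Every even convergent series $\delta(\tau)=O(\tau^j)$, $j\ge2$, with complex coefficients equals $\Pi[v]$ for some $v\in\A$ with $v=O(w^j)$.
\end{lemma}

\textbf{Proof}: Put $G=z^kP$, so that $\Phi=w^kG+O(w^{k+1})$. Then
\begin{equation}
\Pi[w^lv_0(z)]=\frac{\tau^l}{2\pi i}\oint v_0\,G^{-(l+1)/k}dz+O(\tau^{l+1}).
\label{lead}
\end{equation}
The zeros of $P$ are symmetric with respect to the unit circle and do not lie on it. Since $P$ is not constant, we can choose $R$ so that $P$ has a zero in $1<|z|<R$ and none on $|z|=R$.

1. \emph{Low order terms.} For even $l$ and $v_0=z^{-2a}$, the coefficient of $\tau^l$ in (\ref{lead}) is the Fourier coefficient of $P^{-(l+1)/k}$ with number $2a+l$. This function is real and $\pi$-periodic, and it is not a trigonometric polynomial. So the coefficient is non-zero for some $a\ge0$. Removing terms of $\delta$ one at a time, we may assume that $\delta=O(\tau^{ek})$ for an integer $e$ with $ek\ge j$.

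2. \emph{Two periods.} Let $\mathcal O$ be the ring of functions holomorphic near $\{w=0,\ 1\le|z|\le R\}$. For $v\in\mathcal O$ define $\Pi_R[v]$ as the same integral over the circle $|z|=R$ traversed $k$ times; on this covering $\tau$ is single-valued. Call $l$ \emph{admissible} if $G^{(l+1)/k}$ is single-valued on $|z|=R$. The form $\Pi_R[v]\,d\tau$ is invariant under the monodromy of $\tau$, so $\Pi_R[v]$ contains only admissible powers $\tau^l$.

The map $v\mapsto(\Pi[v],\Pi_R[v])$ is linear over $\mathbb C\{\tau^k\}$, where $\tau^k$ acts on $\mathcal O$ as $\Phi$. It takes values in the free module of finite rank formed by the pairs of convergent series whose second member has only admissible powers.

The integral in (\ref{lead}) over $|z|=1$ is a non-zero functional of $v_0$. For admissible $l$ it is independent of the integral over $|z|=R$. Otherwise $G^{-(l+1)/k}$ would have proportional Laurent series on the two circles, so it would continue holomorphically to the annulus between them, where its $k$-th power has a pole. Taking $l=0,\dots,k-1$, we see that our map is onto modulo $\tau^k$. By Nakayama's lemma it is onto. So there is $v\in\Phi^e\mathcal O$ with $\Pi[v]=\delta$ and $\Pi_R[v]=0$.

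3. \emph{Extension to infinity.} Since $\Pi_R[v]=0$, near $|z|=R$ we can solve
\[
v\,dz\wedge dw=d\Phi\wedge df,\qquad\text{that is,}\qquad \frac{\partial f}{\partial z}\Big|_\tau=-\frac{v\,w_\tau}{k\tau^{k-1}} .
\]
The solution with zero mean over the covering circle is unique, hence single-valued in $(w,z)$. It is $O(w^{ek-k+1})$. Split its Laurent series in $z$ as $f=f^-+f^+$, where $f^-$ contains the powers $z^l$ with $l\le-N$. Define $\tilde v$ by
\[
\tilde v\,dz\wedge dw=
\begin{cases}
v\,dz\wedge dw-d\Phi\wedge df^+, & 1\le|z|\le R,\\
d\Phi\wedge df^-, & |z|\ge R .
\end{cases}
\]
The two expressions agree near $|z|=R$. The function $\tilde v$ is holomorphic at $z=\infty$ and is $O(w^{ek})$. The form $d\Phi\wedge df^+$ has zero period, so $\Pi[\tilde v]=\delta$. The substitution $z\to-z$ in $\tilde v$ replaces its period by $\delta(-\tau)=\delta(\tau)$. So the even part of $\tilde v$ is the required function. The Lemma is proved.

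\medskip

In particular, if $P$ is not round, then \emph{any} $\Phi$ and $\chi$ can be used in Theorem~\ref{th:centre}. It suffices to take $B=1+v$, where $\Pi[v]$ cancels the imaginary parts of the Taylor coefficients of $\Pi[1]$.

\begin{theorem}\label{th:approx}
Let $P$ be not round. Every formal solution of (\ref{main}) with leading term $L^kP$ agrees to any prescribed order with a real-analytic solution. So Theorem~\ref{th:formal} describes exactly the finite jets of analytic solutions: they gain $N-k$ free parameters in each order $m\geq r+2$.
\end{theorem}

\textbf{Proof}: If $P$ has a real zero, truncate the data in Theorem~\ref{th:goursat}. Now let $P>0$ and $k\geq 1$. Truncate $h$ and $F$ at a large degree $M$, and put $\rho=(x^2+y^2)^{1/2}$. We get an analytic metric and a polynomial $F$ with $\{H,F\}=O(\rho^M)$. Define $\Psi$, $\Phi$ and $B=1$ as in Section~\ref{sec:complete}. The identity $d\alpha=\Psi^*\omega$ is still exact, while $F-\Phi\circ\Psi=O(\rho^{M+1})$.

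Put $j=M+1-k$. On $\Sigma$ we obtain $\Im\tau\circ\Psi=O(t^{j+1})$. Take $\tau_1=\Re\tau\circ\Psi$ and $\theta$ as coordinates on $\Sigma$. Then (\ref{onSigma}) holds with $\tau_1$ in place of $\tau$, up to $O(\tau_1^j)$. Integrating over $\theta$ as before, we find
\[
\Im\Pi(\tau_1)=O(\tau_1^j),\qquad \Im\psi\circ\Psi+\chi(\tau_1)=O(\tau_1^j),
\]
where $-\chi$ is the mean of $\Im\psi\circ\Psi$ over $\theta$. Again $\chi$ is even and $\chi(0)=0$.

By Lemma~\ref{lem:period} we can replace $B=1$ by $B=1+O(w^j)$ so that (\ref{real}) holds exactly. This changes $\psi$ by $O(\tau^j)$. Since $\Psi$ is analytic and constant along geodesics, it satisfies (\ref{RH}) for the new data with an error $O(\rho^j)$ in the norm of our Banach algebra. The derivative of (\ref{RH}) is invertible, so the exact solution differs from $\Psi$ by $O(\rho^j)$. Hence the metric (\ref{metric}) and the integral (\ref{integral}) differ from the truncated ones by $O(\rho^j)$. As $M$ is arbitrary, the Theorem is proved.

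\section{Absence of Integrals of Lower Degree}
\label{sec:irred}

Singular points of higher order are easy to produce by multiplying integrals of low degree. We now show that they also occur for irreducible integrals.

\begin{theorem}\label{th:irred}
Let $1\le k\le N-1$, and let the real form $P$ have $r=N-k$ distinct complex zeros, none of them isotropic. Then there is a real-analytic metric with an integral $F=L^kP+\dots$ and with no nontrivial polynomial integral of degree less than $N$ near $O$.
\end{theorem}

\textbf{Proof}: By Theorem~\ref{th:formal} there is a formal solution for which the Taylor coefficients of $h$ generate a field of infinite transcendence degree over $\mathbb Q$. Suppose that this formal metric has a nontrivial formal integral $\tilde F=L^{\tilde k}\tilde P+\dots$ of degree $\tilde N<N$, normalized as in Section~\ref{sec:types}. Let $\tilde T_m$ be the corresponding operator, and put
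\[
Q=\tilde k\tilde PP'-kP\tilde P' .
\]

1. \emph{The form $Q$ is not zero.} Otherwise $\tilde P^k=cP^{\tilde k}$ on the complex conic $p^2+q^2=1$. The normalization excludes $\tilde k=0$. So $\tilde P$ vanishes to order $\tilde k/k$ at each of the $r$ zeros of $P$. This gives $\tilde k\ge k$ and $\deg\tilde P\ge r$, which contradicts $\tilde N<N$.

2. \emph{For large $m$ the kernels of $T_m$ and $\tilde T_m$ meet only in zero.} Eliminating $J$ from $T_m\kappa=\tilde T_m\kappa=0$, we get $\widehat Q\kappa=0$. So $\kappa$ is a sum of terms $\ell^{\,n-e+1}u$, one for each linear factor of $\widehat Q$. Here $e$ is the multiplicity of the factor, $\ell$ is the linear form that it annihilates, and $\deg u=e-1$. The operator $T_m$ sends such a term to $\ell^{\,n-r-e}$ times a form of degree $e$. For large $n$ these spaces are independent for different $\ell$. Hence we may assume that $\kappa\neq0$ is a single term.

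If $\ell$ is not isotropic, a complex rotation makes it proportional to $y$. Let $l<e$ be the largest index with $[\kappa]_l\ne0$, and let $\mu\in\{0,1\}$ be the multiplicity of $q$ in $P$. Formula (\ref{coef}) with $a=l+1-\mu$ gives
\[
[T_m\kappa]_a=\pm c_\mu\big(k(l+1)+(m+1)\mu\big)[\kappa]_l\ne0 .
\]

If $\ell=x\pm iy$, let $\ell^{\,n-l}\bar\ell^{\,l}$ be the monomial of $\kappa$ with the largest $l$. It is an eigenvector of $J$ with eigenvalue $\mp i(n-2l)$. Since $P$ has no isotropic zero, $\widehat P$ contains $\partial_\ell^{\,r}$ with a non-zero coefficient. In $\widehat{P'}$ this coefficient is multiplied by $ir$ or $-ir$. So the coefficient of $\ell^{\,n-l-r}\bar\ell^{\,l}$ in $T_m\kappa$ is a non-zero multiple of $k(m-2-2l)\pm(m+1)r$. This does not vanish for large $m$. Both cases contradict $T_m\kappa=0$.

3. \emph{The formal metric has no such integral.} By Step 2, for large $m$ equations (\ref{scalar}) for $F$ and $\tilde F$ together determine $h_m$. Then (\ref{step}) determines $F_{k+m}$ and $\tilde F_{\tilde k+m}$. These are linear systems over the field generated by the earlier coefficients. So all coefficients of $h$ lie in a finitely generated field, a contradiction.

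4. \emph{Passage to an analytic metric.} Fix $\tilde N<N$. For $M\geq\tilde N$ let $E_M$ be the space of $\tilde N$-jets of those polynomials $\tilde F$ of degree $\tilde N$ in the momenta for which $\{H,\tilde F\}$ vanishes to order $M$. By Lemma~\ref{lem:flat}(a), such a jet determines the $M$-jet of $\tilde F$. The finite-dimensional spaces $E_M$ decrease, so they stabilize, and the limit consists of jets of formal integrals. By Step 3, for some $M$ the space $E_M$ contains only jets of trivial integrals. This space depends only on the $M$-jet of $h$. It remains to take $M$ large enough for all $\tilde N<N$ and to apply Theorem~\ref{th:approx}. The Theorem is proved.

\medskip

Together with the Remark after Theorem~\ref{th:centre}, this shows that the possible orders of a zero of an irreducible integral of degree $N\ge2$ are exactly $1,\dots,N-1$.

\section{Conclusion}

Theorems~\ref{th:goursat} and~\ref{th:centre} together give every real-analytic germ of a two-dimensional Riemannian metric with a polynomial first integral of degree $N$. No genericity assumption is made on the point or on the solution. The description is by a convergent recurrence in the first case and by an implicit equation in the second; we do not claim closed formulas.

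At points where $P$ has a real zero the parameterization is bijective. At centres it is complete but redundant, since different data (\ref{cdata}) can give isometric germs, and it would be useful to have a normal form for these data. At centres that are not round, Theorem~\ref{th:approx} nevertheless gives the exact number of parameters in each order. At round centres with $k<N$ we have no such count. There $T_m$ is a multiple of $\Delta^{r/2}J$, and its image misses the rotation-invariant polynomials.

For smooth metrics our results apply only to Taylor series. A classification of smooth germs at singular points, and the extension of the pseudo-Riemannian normal forms of \cite{AB} to $N\ge3$, remain open problems.

\end{document}
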